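\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\vs}[1]{\texttt{vs}(#1)}
\newcommand{\cvs}[1]{\texttt{cvs}(#1)}
\newcommand{\mcvs}[1]{\texttt{mcvs}(#1)}
\newcommand{\rp}[1]{\texttt{rp}(#1)}

\title{Connected Searching for a Visible Fugitive is PSPACE-Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the following graph searching game. A team of searchers has to capture a fast and visible fugitive, and the part of the graph that the fugitive cannot reach must be connected at all times. The searchers are allowed to give up what they have already cleared.
Fraigniaud and Nisse showed that doing so may save searchers, and asked whether the problem of deciding if $k$ searchers suffice belongs to NP.
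We prove that the problem is PSPACE-hard, so the answer is negative unless $\mathrm{NP}=\mathrm{PSPACE}$.
We also determine how much recontamination can save: there are $n$-vertex graphs in which five searchers suffice, while every monotone connected strategy needs $(1-o(1))\log_2 n$ of them.
Finally, we give graphs of treewidth at most three that require $\log_2 n-1$ searchers even with recontamination.
Thus both the cost of monotonicity and the price of connectivity in this game are $\Theta(\log n)$.
\end{abstract}

\medskip
{\bf keywords:} connected search, graph searching, monotonicity, reversible pebbling, visible fugitive

\section{Introduction}

A group of searchers wants to capture a fugitive in a network. The fugitive runs arbitrarily fast along any route that contains no searcher, but it cannot hide, as its location is known to the searchers throughout. The searchers, in turn, need to communicate and to move safely between their posts. They therefore require that the \emph{clear} part of the network, that is, the part that the fugitive cannot reach, stays connected. The objective is to use as few searchers as possible.

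A basic property of any such game is whether the searchers ever benefit from a retreat, in which clear vertices become accessible to the fugitive again. A retreat of this kind is called a \emph{recontamination}, and a strategy that avoids it is \emph{monotone}.

\medskip\noindent
\textbf{Searching without connectivity}.
If the clear part may be disconnected, then the minimum number of searchers $\vs{G}$ equals the treewidth of $G$ plus one, and it is attained by a monotone strategy \cite{ST93}. Hence optimal strategies have short descriptions, and the decision problem is NP-complete \cite{ACP87}.

\medskip\noindent
\textbf{Connected searching}.
Write $\cvs{G}$ for the number of searchers needed by connected strategies, and $\mcvs{G}$ for the number needed by monotone connected ones. For every $n$-vertex connected graph we have
\begin{equation}\label{eq:chain}
\vs{G}\leq\cvs{G}\leq\mcvs{G}=O(\log n)\cdot\vs{G}.
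\end{equation}
Fraigniaud and Nisse \cite{FN08} proved that the ratio of the outer terms can be $\Omega(\log n)$, and that $\cvs{G}<\mcvs{G}$ for some graphs. The latter fact removes the usual argument for membership in NP, and they asked whether the problem `$\cvs{G}\leq k$?' is in NP at all. Their results also leave open in which of the two inequalities of \eqref{eq:chain} the logarithmic factor can be lost. We show that the problem is PSPACE-hard and that the whole factor can be lost in either inequality.

\subsection{Related work}

\noindent\textbf{Invisible fugitive}.
The classical edge search game is monotone \cite{LaPaugh93}. Its connected version (see \cite{BFFFNST12}) is not, as shown by Yang, Dyer and Alspach \cite{YDA09}. However, connectivity and monotonicity together cost at most a factor of roughly two in that game \cite{Dereniowski12}. Our results show that a visible fugitive behaves differently. For a survey of the area see \cite{Nisse19}.

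\medskip\noindent\textbf{Visible fugitive}.
The work that followed \cite{FN08} deals with monotone strategies. Adler, Paul and Thilikos \cite{APT21} described them in terms of connected treewidth and showed that this parameter is unbounded on graphs of treewidth two. Mescoff, Paul and Thilikos \cite{MPT20} computed it in polynomial time for such graphs, and observed that the general problem is NP-complete. To our knowledge, nothing beyond NP-hardness was known for $\cvs{G}$, and neither of the ratios $\mcvs{G}/\cvs{G}$ and $\cvs{G}/\vs{G}$ was known to be unbounded.

\medskip\noindent\textbf{Pebbling and earlier constructions}.
Gilbert, Lengauer and Tarjan \cite{GLT80} proved that the standard pebble game is PSPACE-complete. We reduce from its reversible variant, introduced by Bennett \cite{Bennett89} and shown to be hard in \cite{Chan13,CLNV15}. Three of our building blocks have predecessors. The funnel of Section~\ref{sec:lower} is the binary tree with an apex from \cite{APT21}, with the apex doubled. Products of cliques and paths were used to control connected strategies in \cite{YDA09}. Gluing two copies of a graph in order to fix the starting vertex is a standard device in connected searching.

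\subsection{Outline of this work}

Section~\ref{sec:def} defines the game and gives a lemma on which all our lower bounds rest. Section~\ref{sec:lower} proves the two logarithmic bounds. It also shows the main idea in its simplest form. A subgraph that is too expensive to walk through becomes clear for free once all its neighbors are occupied. It then keeps those neighbors connected, and the searchers may abandon the route by which they came.

Section~\ref{sec:reduction} uses such subgraphs to turn a pebbling into a search strategy. Section~\ref{sec:analysis} proves the converse and concludes with our main result, Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} lists some open problems.

\section{Definitions and terminology}\label{sec:def}

The graphs to be searched are finite, simple, undirected and connected. We identify a component with its vertex set.

\subsection{Problem statement}

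A \emph{position} in a graph $G$ is a pair $(X,R)$, where $X$ is the set of vertices \emph{occupied} by searchers and $R$ is a component of $G-X$, called the \emph{territory} of the fugitive. The vertices outside $R$ are \emph{clear}. Note that every clear vertex with a neighbor in $R$ is occupied.

The game starts from $(\emptyset,V(G))$. A \emph{move} places one searcher or removes one searcher.
\begin{itemize}
\item If a searcher is placed on $v\in R$, then the fugitive selects a component of $G[R\setminus\{v\}]$ as its new territory. If there is none, then it is captured. A placement outside $R$ does not change the territory.
\item If a searcher is removed, then the new territory is the component containing $R$ of the graph induced by the unoccupied vertices.
\end{itemize}
A \emph{$k$-strategy} selects moves so that $|X|\leq k$ always holds and the fugitive is eventually captured, whatever it does. It is \emph{connected} if, in each position that it can produce, the clear vertices induce a connected subgraph or there are none. It is \emph{monotone} if the territory never grows. The numbers $\vs{G}$, $\cvs{G}$ and $\mcvs{G}$ are the least $k$ for which there exists a $k$-strategy, a connected $k$-strategy and a monotone connected $k$-strategy, respectively.

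One may additionally require that a searcher is placed in $R$ only next to a clear vertex, unless no vertex is clear. Our results do not depend on this choice: all connected strategies that we construct obey this rule, and none of our lower bounds uses it. The upper bound in \eqref{eq:chain} also holds under this rule, because connected pathwidth is $O(1)$ times pathwidth \cite{Dereniowski12}, which is $O(\log n)$ times treewidth \cite{KS93}.

We say that a searcher is \emph{released} if it is removed from a vertex that has no neighbor in $R$. The next observation follows from the fact that each component of $G-X$ has a neighbor in $X$ whenever $X\neq\emptyset$.

\begin{observation}\label{obs:connected}
The clear set is connected if and only if all occupied vertices lie in one of its components. Releasing a searcher, or placing a searcher next to a clear vertex, keeps the clear set connected.
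\end{observation}

\subsection{Doubled graphs and attacks}

Let $H$ be a graph with a \emph{root} $\rho$ such that $H-\rho$ is connected, and with two adjacent \emph{goal vertices} different from $\rho$. The \emph{double} of $H$ is obtained from two copies of $H$ by identifying their roots.

Informally speaking, the searchers in the double must advance from the root to the goal of one copy without ever giving up the root, since otherwise the fugitive escapes to the other copy. Formally, a \emph{$k$-attack} on a copy of $H$ is a sequence of positions $(X_0,R_0),\ldots,(X_m,R_m)$ in the double, each obtained from the previous one by a move, such that:
\begin{enumerate}
\item $R_0=V(H)\setminus\{\rho\}$;
\item in each position $|X_i|\leq k$, the root is clear and the clear set is connected;
\item $R_i$ contains both goal vertices of $H$ for $i<m$, and $R_m$ contains exactly one of them.
\end{enumerate}
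An attack is \emph{monotone} if $R_0\supseteq\cdots\supseteq R_m$. Note that in each position of an attack every clear vertex of $H$ is joined to $\rho$ by a clear path in $H$.

\begin{lemma}\label{lem:attack}
If the double of $H$ has a connected $k$-strategy, then there exists a $k$-attack. If the strategy is monotone, then there exists a monotone $k$-attack.
\end{lemma}
\begin{proof}
We describe the behavior of the fugitive. Suppose first that $\rho\in R$. The clear set is then empty or contained in one copy. Let a searcher be placed on $v\in R$. It cannot happen that $v\neq\rho$ and $v$ lies in a different copy than a nonempty clear set, because the fugitive could then select the component of $\rho$ and leave the clear set disconnected. Hence there is a copy $H$ such that $H-\rho$ contains neither $v$ nor a clear vertex. The fugitive selects the component containing $H-\rho$. If $v\neq\rho$, then this component contains $\rho$, and the same rule applies again.

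If $v=\rho$, then the territory is exactly $V(H)\setminus\{\rho\}$. From now on the fugitive selects the component that contains the unoccupied goal vertices of $H$. If $\rho$ is recontaminated before a goal vertex of $H$ is occupied, then the fugitive returns to the first rule. As the fugitive is eventually captured, at some point a goal vertex is occupied first. The corresponding part of the play is the required attack.
\end{proof}

\section{Logarithmic lower bounds}\label{sec:lower}

Fix $h\geq 2$. A \emph{funnel} consists of a complete binary tree with all leaves at depth $h$, and of two adjacent vertices, called the \emph{sink}, that are both adjacent to all the leaves. The root of the tree is the \emph{root} of the funnel. A \emph{branch} is a set formed by a non-root vertex $c$ of the tree and all its descendants, provided that its only neighbors in the entire graph are the parent of $c$ and the sink.

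The first lemma says that a funnel is expensive to walk through, and the second that it is cheap to search once its sink is occupied.

\begin{lemma}\label{lem:funnel}
If a root-to-leaf path of a funnel is clear and a vertex $a$ of its sink is in the territory, then at least $h+1$ vertices of its tree are occupied.
\end{lemma}
\begin{proof}
From each of the $h$ inner vertices of the path, go to its child outside the path, then down to a leaf and then to $a$. From the leaf of the path go directly to $a$. These $h+1$ paths are disjoint except for $a$. Each starts at a clear vertex, so each contains a clear vertex with a neighbor in the territory.
\end{proof}

\begin{lemma}\label{lem:branch}
If the territory is a branch, then the fugitive can be captured with four searchers by releasing searchers and placing them next to clear vertices.
\end{lemma}
\begin{proof}
Release all searchers except for the three neighbors of the branch, and place a searcher on its top vertex. The fugitive is captured or confined to a smaller branch. Repeat.
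\end{proof}

\subsection{The price of connectivity}

Let $F_h$ be a funnel with tree $T$, root $\rho$ and sink $\{y,y'\}$. We take $y$ and $y'$ as the goal vertices and denote the double of $F_h$ by $A_h$.

\begin{theorem}\label{thm:price}
The graph $A_h$ has $n=2^{h+2}+1$ vertices, $\vs{A_h}\leq 4$ and $\cvs{A_h}\geq h+2>\log_2 n-1$.
\end{theorem}
\begin{proof}
Without connectivity, occupy $\rho$ and then the sink of the copy that contains the fugitive, and apply Lemma~\ref{lem:branch}.

For the lower bound, take the last position of an attack given by Lemma~\ref{lem:attack}. Say that $y$ is occupied and $y'$ is in the territory. A clear path from $y$ to $\rho$ avoids $y'$, so it contains a root-to-leaf path of $T$. By Lemma~\ref{lem:funnel}, there are $h+1$ searchers besides the one on $y$.
\end{proof}

\subsection{The cost of monotonicity}

Fix a root-to-leaf path $\rho=v_0,v_1,\ldots,v_h$ in the tree $T$ of $F_h$. For each $i\in\{1,\ldots,h-1\}$ add to $F_h$ a funnel $Q_i$ with root $\rho$ and sink $\{v_i,v_{i+1}\}$, whose other vertices are new. We call $Q_i$ a \emph{tether}. The goal vertices are still $y$ and $y'$. Let $B_h$ be the double of the resulting graph.

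\begin{lemma}\label{lem:five}
$\cvs{B_h}\leq 5$.
\end{lemma}
\begin{proof}
Occupy $\rho$ and consider the copy that contains the fugitive. Whenever the territory becomes a branch, we finish by Lemma~\ref{lem:branch}, so assume that this never happens. If only vertices among $v_0,\ldots,v_h,y$ are occupied, then each unoccupied vertex of $T$ has an unoccupied path to $y'$. Hence every component in this copy, except for that of $y'$, is a branch of a tether, and the territory contains $y'$.

\emph{Walking to the goal.} Occupy $v_1$ and $v_2$. Then, for $i=1,\ldots,h-2$, occupy $v_{i+2}$ and remove the searcher from $v_i$. After this removal the occupied vertices are $\rho,v_{i+1},v_{i+2}$. The tether $Q_{i+1}$ is clear and connects them, so the clear set is connected by Observation~\ref{obs:connected}. Now occupy $y$ and then $y'$, which brings the number of searchers to five.

The subtree of $T$ at the child of $\rho$ other than $v_1$ is now a component of the unoccupied vertices. It is a branch, so by our assumption it is clear. It stays clear and connects $\rho$ with $y$ and $y'$ as long as these three vertices are occupied. Remove the searcher from $v_{h-1}$ and then the one from $v_h$. Since $v_h$ is adjacent to $y$, both moves keep the clear set connected.

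\emph{Searching from the top.} For $i\in\{1,\ldots,h\}$, let $L_i$ consist of $v_i$, its descendants in $T$, and the non-root tree vertices of all tethers $Q_j$ with $j\geq i-1$. The neighbors of $L_i$ are $\rho,y,y',v_{i-1}$, and the current territory is $L_1$. If the territory is $L_i$, then release the searchers that are not its neighbors and occupy $v_i$. At most five searchers are used, and the new territory is a branch or, for $i<h$, the set $L_{i+1}$. Thus the fugitive is eventually confined to a branch.
\end{proof}

\begin{lemma}\label{lem:monotone}
$\mcvs{B_h}\geq h+2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:attack}, it is enough to show that there is no monotone $(h+1)$-attack. Suppose that there is one. We prove by induction that in each position but the last,
\begin{center}
$(*)$\quad the children of any vertex of $T$ in the territory are in the territory.
\end{center}
This holds initially, and only a placement on a vertex $v$ of the territory $R$ can change the territory. Let $R'$ be the next territory. By $(*)$, each $u\in(V(T)\cap R)\setminus\{v\}$ has a downward path in $R\setminus\{v\}$ to a leaf, because $v$ is at most one of the two children of any vertex. This leaf is adjacent to both goal vertices, and one of them is in $R'$. Therefore
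\begin{equation}\label{eq:onlyv}
V(T)\cap R'=(V(T)\cap R)\setminus\{v\}.
\end{equation}
Hence $(*)$ can fail only if $v\in V(T)$ and the parent of $v$ is in $R$. In that case both goal vertices and all neighbors of $v$ in $T$ are in $R'$. A clear path from $v$ to $\rho$ must then start by entering a tether with sink $\{v,u\}$, where $u\in R'$. It can leave the tree of this tether only at $\rho$, so it contains a root-to-leaf path of that tree. Lemma~\ref{lem:funnel} gives $h+1$ searchers besides the one on $v$, a contradiction. This proves $(*)$.

The last move of the attack occupies a goal vertex, say $y$. A clear path from $y$ to $\rho$ starts with a leaf of $T$. By \eqref{eq:onlyv} this leaf was clear before the move, and by $(*)$ so were all its ancestors. Lemma~\ref{lem:funnel} again gives $h+2$ searchers in total.
\end{proof}

The graph $B_h$ has at most $h2^{h+2}+1$ vertices, so the two lemmas give the following.

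\begin{theorem}\label{thm:cost}
For infinitely many $n$ there exists an $n$-vertex graph $G$ such that $\cvs{G}\leq 5$ and $\mcvs{G}\geq\log_2 n-\log_2\log_2 n-1$.
\qed
\end{theorem}

Together with \eqref{eq:chain}, Theorems~\ref{thm:price} and~\ref{thm:cost} determine both ratios.

\begin{corollary}
The maximum of $\cvs{G}/\vs{G}$ and the maximum of $\mcvs{G}/\cvs{G}$, over graphs with at most $n$ vertices, are both $\Theta(\log n)$.
\qed
\end{corollary}

\section{The reduction}\label{sec:reduction}

Section~\ref{sec:pebbling} recalls the pebble game. Section~\ref{sec:graph} builds a graph from an instance of this game, and Section~\ref{sec:strategy} shows how to search it if the instance is positive.

\subsection{Reversible pebbling}\label{sec:pebbling}

Let $D$ be a directed acyclic graph with in-degrees at most two and with a single vertex $z$ of out-degree zero. Initially no vertex holds a pebble. A move of the \emph{reversible pebble game} puts a pebble on a vertex $v$ or takes a pebble from $v$. In both cases all predecessors of $v$ must hold pebbles. Let $\rp{D}$ be the least $p$ such that a pebble can be put on $z$ with at most $p$ pebbles present at any time.

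\begin{theorem}[\cite{CLNV15}]\label{thm:pebbling}
Given such a graph $D$ and an integer $p$, it is PSPACE-hard to decide whether $\rp{D}\leq p$.
\qed
\end{theorem}

The pebbling price is often defined by requiring that $z$ holds the only pebble at the end. That number is $\rp{D}$ or $\rp{D}+1$, since all moves can be undone while the pebble on $z$ is kept. The difference does not matter, because hardness is proved in \cite{CLNV15} even for approximation within any additive constant. We may assume that $1\leq p\leq|V(D)|$.

\subsection{The graph}\label{sec:graph}

We start informally. Each vertex $v$ of $D$ is represented by a place $t_v$ at the end of a long route, and occupying $t_v$ corresponds to a pebble on $v$. The searchers are too few to keep an entire route clear. They can travel along it only while they stay connected to the rest of the clear set in another way, and this is possible exactly when the places of the predecessors of $v$ are occupied. The connections play the role of tethers, but funnels of polynomial size are too cheap to walk through. We therefore use wide tubes, and we tie down most of the searchers at the entrance so that the remaining ones cannot get through any tube.

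Let
\[
\sigma=2p+4,\qquad w=2+2|V(D)|(2\sigma+1),\qquad k=w+\sigma.
\]
Note that $w>\sigma\geq 6$, and so $2w>k$.

\medskip\noindent\textbf{The skeleton}.
A \emph{station} is a pair of adjacent vertices. We create a station $x$ and, for each $v\in V(D)$, stations $g_{v,1},\ldots,g_{v,2\sigma}$ and $t_v$. The sequence
\[
x,\ g_{v,1},\ \ldots,\ g_{v,2\sigma},\ t_v
\]
is the \emph{route} of $v$. Any two \emph{consecutive} stations of a route are joined by all four edges. The stations $g_{v,i}$ with $i\leq\sigma$ form the \emph{first half} of the route, and those with $i>\sigma$ form the \emph{second half}. The graph obtained so far is the \emph{skeleton}. It is connected and has $w$ vertices. We write $Y=t_z$ and take the two vertices of $Y$ as the goal vertices.

Each $v\in V(D)$ has two \emph{keys} $\kappa_1(v)$ and $\kappa_2(v)$. If $v$ has predecessors $u_1$ and $u_2$, where $u_1=u_2$ when there is only one, then $\kappa_j(v)=t_{u_j}$. If $v$ has no predecessor, then both keys are $x$.

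\medskip\noindent\textbf{The links}.
A \emph{tube} is the Cartesian product of a clique on $w$ vertices and a path on $k+1$ vertices. Its $k+1$ cliques are called \emph{columns} and its $w$ paths are called \emph{rails}. To \emph{link} two stations means to add a new tube, to join its first column completely to one station, and to join its last column completely to the other. This tube is a \emph{link}, and the four vertices of the two stations are its \emph{terminals}. We link:
\begin{enumerate}
\item[(L1)] $t_v$ with $x$, for each $v\neq z$;
\item[(L2)] each station in the first half of the route of $v$ with $\kappa_1(v)$, and each station in the second half with $\kappa_2(v)$, for each $v\in V(D)$;
\item[(L3)] each station other than $Y$ with $Y$.
\end{enumerate}

\noindent\textbf{The entrance}.
Add a root $\rho$ and a tube called the \emph{entrance}. Join its first column completely to $\rho$, and join its last column, denoted by $J$, completely to $x$. Finally add two more tubes, called \emph{bypasses}. The first column of each bypass is joined to $J$ by a perfect matching, so that its rails continue the rails of the entrance. Its last column is joined completely to $Y$.

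Denote the resulting graph by $H$. The graph $H-\rho$ is connected. Let $G$ be the double of $H$. It can be constructed from $D$ and $p$ in polynomial time.

\subsection{The search strategy}\label{sec:strategy}

To \emph{sweep} a tube, occupy its first column and then advance one column at a time: on each rail in turn, occupy the next vertex and release the previous one. This uses $w+1$ searchers in the tube. If the territory is a link, then the searchers capture the fugitive by keeping only its four terminals and sweeping it. If the territory is a bypass, then they keep only $J$ and $Y$, and advance from $J$ in the same way. In both cases at most $w+5\leq k$ searchers are used.

\begin{lemma}\label{lem:forward}
If $\rp{D}\leq p$, then $\cvs{G}\leq k$.
\end{lemma}
\begin{proof}
Occupy $\rho$ and consider the copy of $H$ that contains the fugitive. Sweep the entrance, releasing $\rho$ once the first column is occupied. The part of $H$ that has not been swept is connected at all times, so the fugitive has no choice. Keep $w$ searchers on $J$ and occupy $x$. Until the goal is reached, the other searchers, at most $\sigma$ of them, stay in the skeleton.

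\emph{The options of the fugitive.} Suppose that $J$ and some skeleton vertices are occupied, but $Y$ is not fully occupied. By (L3), all unoccupied skeleton vertices lie in one component, which also contains the bypasses. Any other component beyond $J$ is a link whose four terminals are occupied. If the fugitive selects such a link, then it is captured as described above. We thus assume that it always stays with the goal. Consequently, each link with four occupied terminals is clear.

\emph{Elementary steps.} Call a set $Z$ of stations \emph{coherent} if $x\in Z$, $Y\notin Z$, and $Z$ is connected under the relation of being consecutive or linked. If the searchers occupy exactly $J$ and the stations of a coherent set, then the clear set is connected.

Let $Z$ be coherent and let $q\notin Z\cup\{Y\}$ be consecutive with a station in $Z$. The searchers can pass from $Z$ to $Z\cup\{q\}$ by two placements, and back by two removals. Indeed, in the intermediate position the only occupied vertex of $q$ is adjacent to a station of $Z$, and the links between stations of $Z$ are clear. The clear set is therefore connected by Observation~\ref{obs:connected}.

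\emph{Simulating the pebbling.} Take a pebbling with at most $p$ pebbles that ends when $z$ first receives a pebble. A set $P$ of pebbled vertices with $z\notin P$ is represented by $Z_P=\{x\}\cup\{t_u : u\in P\}$, which is coherent by (L1).

Suppose that a pebble is added to $P$ on a vertex $v\neq z$. Both keys of $v$ are in $Z_P$, so $Z_P\cup\{g_{v,i}\}$ is coherent for each $i$ by (L2). The searchers keep $Z_P$ and occupy in addition the following sets of stations, one after another:
\[
\emptyset,\ \{g_{v,1}\},\ \{g_{v,1},g_{v,2}\},\ \{g_{v,2}\},\ \ldots,\ \{g_{v,2\sigma}\},\ \{g_{v,2\sigma},t_v\},\ \{t_v\}.
\]
Each transition is an elementary step. Since $|P|\leq p-1$, at most $p+2$ stations are occupied, which takes $\sigma$ searchers. A removal of the pebble from $v$ is simulated by the same sequence in reverse. For the last move, in which $v=z$, the searchers follow the sequence up to $\{g_{z,2\sigma}\}$ and then occupy both vertices of $Y$.

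\emph{The capture.} Now $J$, $x$ and $Y$ are occupied. If the territory is a bypass, then we are done. Otherwise it is contained in the union of the skeleton and the links, and the searchers on $J$ can be released. As long as the territory contains a skeleton vertex, it contains one with a clear neighbor, because the skeleton is connected and $x$ is clear. Occupy such a vertex and repeat. This uses at most $w$ searchers, and it ends with a capture or with a territory that is a link.
\end{proof}

\section{Analysis of the reduction}\label{sec:analysis}

It remains to show that the searchers cannot do better than to simulate a pebbling. Throughout this section we fix a $k$-attack on a copy of $H$, and by a position we mean a position of this attack. In particular, $\rho$ is clear and the territory contains a goal vertex.

\subsection{Tubes cannot be crossed}

We say that a tube is \emph{breached} if one of its columns is entirely clear. A station is \emph{touched} if at least one of its vertices is occupied, and \emph{full} if both are. Note that $Y$ is never full.

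\begin{lemma}\label{lem:breach}
If each column of a tube contains a clear vertex, then the tube is breached.
\end{lemma}
\begin{proof}
One of the $k+1$ columns contains no searcher. It is a clique and contains a clear vertex, so none of its vertices is in the territory.
\end{proof}

\begin{lemma}\label{lem:toll}
In each position in which some skeleton vertex is clear:
\begin{enumerate}
\item[\textup{(a)}] no bypass is breached, and no link with a terminal in the territory is breached;
\item[\textup{(b)}] every clear skeleton vertex is occupied, and there are at most $\sigma$ of them.
\end{enumerate}
\end{lemma}
\begin{proof}
A clear path from $\rho$ to the skeleton meets all columns of the entrance. By Lemma~\ref{lem:breach}, the entrance has an entirely clear column. Choose either bypass, and follow the $w$ rails from that column through the bypass to a goal vertex in the territory. Each rail contains a searcher. Thus, for each of the two bypasses,
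\begin{equation}\label{eq:toll}
\text{the entrance and this bypass together contain at least $w$ searchers.}
\end{equation}

Suppose that a bypass, or a link with a terminal in the territory, is breached. Its $w$ rails lead from the clear column to a goal vertex or to a terminal in the territory, so this tube contains $w$ searchers. We can apply \eqref{eq:toll} with a bypass different from this tube, which gives $2w>k$ searchers in total. This proves (a).

Let $a$ be a clear skeleton vertex. If $a\in Y$, then it is adjacent to the other goal vertex, so it is occupied. Otherwise $a$ is adjacent to an entire column of a link of type (L3). By (a), this column contains a vertex of the territory, so $a$ is occupied again. By \eqref{eq:toll}, at most $k-w=\sigma$ searchers are in the skeleton.
\end{proof}

\begin{lemma}\label{lem:chain}
In each position, every touched station is joined to $x$ by a chain of touched stations in which any two successive ones are consecutive, or are linked and both full. In particular, if some station is touched, then so is $x$.
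\end{lemma}
\begin{proof}
Take a clear path from $\rho$ to an occupied vertex of the station. By Lemmas~\ref{lem:breach} and~\ref{lem:toll}(a), it does not traverse a bypass from end to end, so its first skeleton vertex is in $x$. By Lemma~\ref{lem:toll}(b), all stations that it visits are touched. The path can pass from one station to a different one only along a skeleton edge or by traversing a link from end to end. In the latter case the link is breached, so its four terminals are clear by Lemma~\ref{lem:toll}(a), and occupied by Lemma~\ref{lem:toll}(b).
\end{proof}

\subsection{Reading a pebbling from an attack}

For $v\in V(D)$, let $E_v$ consist of $t_v$ and the stations in the second half of the route of $v$. These sets are pairwise disjoint. Given a position with a set $X$ of occupied vertices, we say that $v$ is \emph{marked} if
\begin{itemize}
\item $t_v$ is full, or
\item $\kappa_2(v)$ is full and some station in the second half of the route of $v$ is full.
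\end{itemize}
Let $P(X)$ be the set of marked vertices. Note that $X\subseteq X'$ implies $P(X)\subseteq P(X')$.

Intuitively, searchers that have moved onto the second half of a route no longer depend on the first key, so they already count as a pebble. The next lemma shows that they do depend on it until then.

\begin{lemma}\label{lem:unmarked}
If $v$ is not marked and some station of $E_v$ is touched, then:
\begin{enumerate}
\item[\textup{(a)}] $\kappa_1(v)$ and some station in the first half of the route of $v$ are full;
\item[\textup{(b)}] $t_v$ is not touched.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q\in E_v$ be any touched station. Let $W$ be the maximal interval of touched stations that contains $q$ in the sequence $g_{v,1},\ldots,g_{v,2\sigma},t_v$. By Lemma~\ref{lem:toll}(b), $W$ has at most $\sigma$ stations, and hence $g_{v,1}\notin W$.

The chain from $q$ to $x$ given by Lemma~\ref{lem:chain} has to leave $W$. It cannot do so by passing to a consecutive station, because $W$ is maximal and does not contain $g_{v,1}$. So it uses a link between a full station of $W$ and another full station. This link is not of type (L3), as $Y$ is not full. It is not incident to $t_v$ and it does not join the second half with $\kappa_2(v)$, as $v$ is not marked. The only remaining links join the first half with $\kappa_1(v)$, which proves (a).

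It follows that $W$ meets the first half. Since the second half has $\sigma$ stations, $t_v\notin W$, and in particular $q\neq t_v$. As $q$ was arbitrary, (b) follows.
\end{proof}

We will use part (b) in the following form:
\begin{equation}\label{eq:touched}
\text{if $t_u$ is touched, then $u$ is marked.}
\end{equation}

\begin{lemma}\label{lem:step}
Let $X$ and $X^+$ be the occupied sets of two successive positions, taken in either order, where $X^+$ is $X$ with one more vertex. If $v\in P(X^+)\setminus P(X)$, then all predecessors of $v$ belong to $P(X)$, and $|P(X^+)|\leq p$.
\end{lemma}
\begin{proof}
Some station of $E_v$ is full in $X^+$, and so it is touched in $X$. By Lemma~\ref{lem:unmarked}, the key $\kappa_1(v)$ and a station $g$ in the first half of the route of $v$ are full in $X$, and $t_v$ is not touched in $X$. Hence $t_v$ is not full in $X^+$. Since $v\in P(X^+)$, the key $\kappa_2(v)$ is full in $X^+$ and therefore touched in $X$. Thus both keys are touched in $X$, and \eqref{eq:touched} shows that the predecessors of $v$ are in $P(X)$.

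We now count the skeleton vertices in $X^+$. For each $u\in P(X^+)$ the set $E_u$ contains a full station. The station $g$ is full and $x$ is touched, and neither of them belongs to any set $E_u$. By Lemma~\ref{lem:toll}(b),
\[
2|P(X^+)|+3\leq\sigma=2p+4,
\]
which gives $|P(X^+)|\leq p$.
\end{proof}

\begin{lemma}\label{lem:backward}
If $\cvs{G}\leq k$, then $\rp{D}\leq p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:attack} there is a $k$-attack, with occupied sets $X_0,\ldots,X_m$. No skeleton vertex of the attacked copy is in $X_0$, so $P(X_0)=\emptyset$. The station $Y=t_z$ is touched in $X_m$, so $z\in P(X_m)$ by \eqref{eq:touched}.

For each $i<m$, one of the sets $P(X_i)$ and $P(X_{i+1})$ contains the other. If they differ, then by Lemma~\ref{lem:step} the larger one has at most $p$ elements, and all predecessors of the vertices in their difference belong to the smaller one. Hence $P(X_i)$ can be transformed into $P(X_{i+1})$ by moves of the reversible pebble game, using at most $p$ pebbles. The concatenation of these moves puts a pebble on $z$.
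\end{proof}

\begin{theorem}\label{thm:main}
Given a graph $G$ and an integer $k$, it is PSPACE-hard to decide whether $\cvs{G}\leq k$. In particular, this problem is not in NP unless $\mathrm{NP}=\mathrm{PSPACE}$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, the graph $G$ and the number $k$ from Section~\ref{sec:graph} satisfy $\cvs{G}\leq k$ if and only if $\rp{D}\leq p$. The construction takes polynomial time, so the claim follows from Theorem~\ref{thm:pebbling}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{The role of visibility}

A visible fugitive can be followed into whichever component it selects, so the searchers never pay for the components that it rejects. Without the connectivity requirement these components are irrelevant. With it they become a resource, because they can hold the clear set together. Our constructions show that exploiting this resource may save a logarithmic factor in the number of searchers, and that deciding how to exploit it is as hard as pebbling.

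\subsection{Open problems}

The problem of Theorem~\ref{thm:main} belongs to EXPTIME, since it asks for the winner of a reachability game with at most $n2^n$ positions. We have not closed the gap between this bound and PSPACE-hardness. In our reduction the fugitive only has to stay with the goal. A proof of EXPTIME-hardness would likely need a construction in which its choices steer the computation.

\medskip
Theorem~\ref{thm:cost} uses five searchers. It would be interesting to find the least $k$ for which $\mcvs{G}$ is unbounded on graphs with $\cvs{G}\leq k$. The answer may depend on whether searchers have to be placed next to clear vertices.

\medskip
Finally, \eqref{eq:chain} shows that $\cvs{G}$ is within a factor $O(\log n)$ of the treewidth, and Theorem~\ref{thm:price} shows that this cannot be improved. Can $\cvs{G}$ be approximated within a factor $o(\log n)$ in polynomial time by other means?

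\end{document}
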